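# Superrigidity of solvable S-arithmetic groups over all global fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witte and Morris–Studenmund proved superrigidity theorems for solvable $S$-arithmetic groups over number fields. We prove such a theorem for every solvable $S$-arithmetic group over a global function field, with an arbitrary local field as target. Every representation virtually extends, modulo a compact central subgroup, to an explicit group in which the $S$-arithmetic group is a cocompact lattice. Examples show that the differences from Witte's statement are necessary. We also sharpen the results over number fields.

## 1. Introduction

Let $K$ be a global field and $S$ a finite nonempty set of places containing the archimedean ones. Let $\mathcal O$ be the ring of $S$-integers, and put
$$K_S=\prod_{v\in S}K_v,\qquad \mathbb O=K_S\times\prod_{v\notin S}\mathcal O_v .$$
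Let $G\subset \mathrm{GL}_N$ be a smooth connected solvable $K$-group in which $\Gamma=G(\mathcal O)$ is Zariski dense. Density is no restriction on the commensurability class of $\Gamma$, since one can replace $G$ by the identity component of the closure of $\Gamma$. Write $G_S=G(K_S)$. Let $G_S^{(1)}$ be the subgroup on which $\prod_{v\in S}|\chi|_v=1$ for all $K$-characters $\chi$.

Throughout, $\rho\colon\Lambda\to \mathrm{GL}_n(k)$ is a representation of a finite-index subgroup $\Lambda\subset\Gamma$, and $H$ is the identity component of the Zariski closure of its image. Suppose that $k$ is a local field, $\mathcal L\supset\Gamma$ is a topological group, and $C$ is a closed central subgroup of $H(k)$. We say that $\rho$ *virtually extends to $\mathcal L$ modulo $C$* if some continuous homomorphism from an open finite-index subgroup of $\mathcal L$ to $H(k)/C$ agrees with $\rho$ on a finite-index subgroup of $\Lambda$.

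### Previous results

* For $K$ a number field and $k=\mathbb R$, Witte [W] proved that $\rho$ virtually extends, modulo a finite group, to the group of $x\in G_S^{(1)}$ such that $\operatorname{Ad}x_\infty$ lies in the almost-Zariski closure of $\operatorname{Ad}\Gamma$.
* For $K$ a number field and $S$ containing a finite place, Morris and Studenmund [MS] treated all local fields $k$. They use a different ambient group and allow a bounded error in addition to the finite group.
* Over function fields, Lifschitz and Witte [LW] proved that *automorphisms* of arithmetic lattices virtually extend for abelian groups, Heisenberg groups, and a family of two-dimensional unipotent groups. Lifschitz [L] is earlier work in positive characteristic. To my knowledge it treats special classes of groups; I have not been able to consult it and do not use it.

The general function field case is left open in [MS, §1], where it is said to seem "a much more difficult problem".

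### New results

By Lemma 2.1 below, $G=U\rtimes T$ with $T$ a torus and $U$ a $K$-split unipotent group. Define
$$\mathcal G=\Gamma\cdot U(\mathbb O)\subset G(\mathbb O).$$
This is a locally compact group containing $\Gamma$ as a cocompact lattice.

**Theorem A.** *Let $K$ have characteristic $p>0$, and let $k$ be any local field. Then $\rho$ virtually extends to $\mathcal G$ modulo a compact central subgroup $C$ of $H(k)$. One can take $C=1$ if $\operatorname{char}k\ne p$, or if $T$ is its own centralizer in $G$.*

There is no restriction on $p$, $S$ or the nilpotency class of $U$. The torus need not be split, and $\Gamma$ need not be finitely generated. In particular, $G$ may be unipotent. The case $C=1$ includes the lamplighter groups $\mathbb F_q\wr\mathbb Z$ and, for $|S|\ge2$, Borel subgroups of split semisimple groups.

**Theorem B.** *For every $p$, Theorem A becomes false if*

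1. *"compact" is replaced by "finite";*
2. *$\mathcal G$ is replaced by $G_S^{(1)}$, or by $G_S^{(1)}\times\prod_{v\notin S}G(\mathcal O_v)$; or*
3. *$\mathcal G$ is replaced by $\Gamma\cdot U(K_S)$.*

*Moreover, some Zariski-dense arithmetic lattice in a split unipotent group over $\mathbb F_p((1/t))$ has an automorphism that does not virtually extend to the ambient group.*

For a number field, let $G^\sharp$ be the group of all $x\in G_S$ such that $\operatorname{Ad}x_\infty$ lies in the real Zariski closure of $\operatorname{Ad}\Gamma$. It contains Witte's group, often with infinite index.

**Theorem C.** *Let $K$ be a number field and $k$ a local field.*

1. *If $k$ is archimedean or $S$ contains a finite place, then $\rho$ virtually extends to $\mathcal G$ with $C=1$.*
2. *If $k=\mathbb R$, then $\rho$ virtually extends to $G^\sharp$ modulo a finite central subgroup.*

Part 2 contains the main theorem of [W]. Part 1 has neither the finite group nor the bounded error of [MS], although its ambient group differs from theirs. Its hypothesis cannot be dropped, as an unbounded character $\mathbb Z\to\mathbb Q_\ell^\times$ shows. Theorem C refines the known methods. The main new result is Theorem A.

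### Method

In characteristic zero the proofs rest on Malcev rigidity, which fails in characteristic $p$: the additive group of $\mathcal O$ is just an infinite-dimensional $\mathbb F_p$-vector space. Our replacement is Theorem 5.1. It says that, modulo a central subgroup, every representation of $U(\mathcal O)$ is polynomial in a ring homomorphism from $\mathcal O$ to a finite-dimensional algebra. A digit expansion then confines the central error to a compact group.

Descriptions of homomorphisms through finite-dimensional algebras go back to Borel and Tits [BT]. Enlarging the graph of $\rho$ is the method of [W] and [MS]. The use of a compact open subgroup at the end of §6 follows [LW].

## 2. Normalizations

We use Tits's theory of unipotent groups [CGP, Appendix B]. A smooth connected unipotent group has a largest split subgroup, which is normal and compatible with separable field extensions. The quotient is *wound*: every morphism from an affine space to it is constant. Tori act trivially on wound groups. Also, a wound group over a local field has a compact group of points [O, VI.1].

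**Lemma 2.1.** *Let $U$ be the largest smooth connected $K$-split unipotent normal subgroup of $G$, and let $T$ be a maximal $K$-torus. Then $G=U\rtimes T$.*

*Proof.* The group $G'=G/U$ has no nontrivial split unipotent normal subgroup, so its derived group is wound. The image $T'$ of $T$ therefore centralizes $[G',G']$. Thus $T'$ is the unique maximal torus of the normal subgroup $T'\times[G',G']$, and so it is central.

Let $V$ be the split part of the unipotent group $G'/T'$. As a variety, $V$ is an affine space, so it has trivial Picard group and only constant units. Hence the $T'$-torsor over $V$ has a unique section taking $1$ to $1$, first over a separable closure and then, by uniqueness, over $K$. This section is a homomorphism, since morphisms $V\times V\to T'$ are constant. Its image is normal by uniqueness. Hence $V=1$.

So $G'/T'$ is wound over $K$ and over each $K_v$, and its group of $K_S$-points is compact. The image of $\Gamma$ there is discrete, hence finite, and it is Zariski dense. Thus $G'=T'$. ∎

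Until the end of §6, $K$ has characteristic $p$.

The terms of the lower central series of $U$ are generated by images of affine spaces, so they are split. Refining this series gives a central series with quotients $\mathbb G_a$. Hence there are coordinates $U\cong\mathbb A^d$, with identity element $0$, in which
$$(xy)_i=x_i+y_i+c_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1}).\tag{1}$$
After rescaling the coordinates successively, the polynomials $c_i$ have coefficients in $\mathcal O$. We use this $\mathcal O$-model of $U$ and put
$$\Delta=U(\mathcal O)=\mathcal O^d,\qquad \Delta_i=\{x\in\Delta:x_1=\dots=x_{i-1}=0\}.$$
Since $\mathcal O$ is a cocompact lattice in $\mathbb O$, the group $\Delta$ is a cocompact lattice in $U(\mathbb O)$.

The group $T(\mathcal O)$ is finitely generated and Zariski dense in $T$. Choose a finite-index subgroup $\Theta$ of it such that

* $\Theta$ acts on $U$ by polynomial maps with coefficients in $\mathcal O$;
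* the eigenvalues of its elements generate a torsion-free subgroup of $\bar K^\times$.

A congruence subgroup has the first property, and a suitable power of that subgroup has both.

The group $\Delta\rtimes\Theta$ is commensurable with $\Gamma$. The groups $U(\mathbb O)\rtimes\Theta$ and $\mathcal G$ have a common open finite-index subgroup.

It suffices to prove Theorem A for representations of $\Delta\rtimes\Theta$. Indeed, restrict $\rho$ to $\Lambda\cap\Delta\Theta$ and induce to $\Delta\Theta$. The identity component of the Zariski closure of the induced image maps onto $H$, and a virtual extension can be composed with this map.

## 3. Standard functions

In §§3–5, $k$ is any field of characteristic $p$, and $\Omega$ is its algebraic closure. Algebraic groups over $\Omega$ are reduced, possibly disconnected, and identified with their $\Omega$-points. We use the fact that a commutative affine algebraic group killed by $p$ embeds in a vector group [CGP, B.1].

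Fix $t\in\mathcal O$ with a pole at every place of $S$. Then $\mathcal O$ is a finite $\mathbb F_p[t]$-module. For a function $f\colon\mathcal O^r\to\Omega$, put
$$(Xf)(a)=f(ta).$$
Call $f$ *$X$-finite* if a nonzero element of $\Omega[X]$ kills it. The $X$-finite functions form an algebra. Note that $a\mapsto ta$ need not be an endomorphism of the group $\Delta$.

A *coefficient algebra* is a finite-dimensional commutative $\Omega$-algebra $A$ with a ring homomorphism $\iota\colon\mathcal O\to A$. We say that $A'$ *dominates* $A$ if there is an $\Omega$-algebra map $A'\to A$ compatible with the maps from $\mathcal O$. Any two coefficient algebras are dominated by their product.

Call $f\colon\mathcal O^r\to\Omega$ *standard* if $f=h\circ\iota$ for some coefficient algebra $A$ and some polynomial function $h$ on the $\Omega$-vector space $A^r$. We need five properties.

**(S1)** Standard functions form an algebra and are preserved by polynomial substitutions over $\mathcal O$.

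**(S2)** Standard functions are $X$-finite, since multiplication by $\iota(t)$ is linear on $A^r$.

**(S3)** An additive $X$-finite function $\varphi\colon\mathcal O\to\Omega$ equals $\ell\circ\iota$ for a linear form $\ell$ on some coefficient algebra.

To see this, choose a nonzero $P$ with $P(X)\varphi=0$. Replacing $P$ by a multiple, we may assume $P\in k[X]$. Then take $A=(\Omega\otimes_{\mathbb F_p}\mathcal O)/(P(t))$.

Consequently, the standard functions are exactly the polynomials in functions $a\mapsto\varphi(a_i)$ with $\varphi$ additive and $X$-finite. The $p$-th root of such a $\varphi$ is again additive and $X$-finite, and the algebra just constructed is defined over $k$. This gives the last two properties.

**(S4)** If $f^p$ is standard, so is $f$.

**(S5)** Every standard function is an $\Omega$-linear combination of functions $h\circ\iota$ with $A$, $\iota$ and $h$ defined over $k$. Its composite with any $k$-linear map $\Omega\to k$ is therefore a function of this latter form.

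Now let $\rho\colon\Delta\to M$ be a homomorphism with Zariski-dense image in an affine algebraic group over $\Omega$. The group $M$ is unipotent, because its exponent divides $p^d$. Call $f\in\Omega[M]$ standard, or $X$-finite, if $f\circ\rho$ is.

**Lemma 3.1.** *There is a closed normal subgroup $Q\subset M$ such that the standard elements of $\Omega[M]$ are exactly the $Q$-invariant ones. If every element of $\Omega[M]$ is $X$-finite, then $Q=1$.*

*Proof.* For a coefficient algebra $A$, regard $U(A)=A^d$ as an algebraic group over $\Omega$. Let $M_i^A$ be the closure of $\{(\iota x,\rho x):x\in\Delta_i\}$ in $U(A)\times M$, and put
$$Q_i^A=\{m\in M:(1,m)\in M_i^A\}.$$
If $A'$ dominates $A$, then $Q_i^{A'}\subset Q_i^A$. By the descending chain condition, these groups have constant values $Q_i$ for all sufficiently large $A$. We consider only such $A$. Put $Q=Q_1$. It is normal because $M_1^A\to M$ is onto.

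If $f\circ\rho=h\circ\iota$, then $f(m)=h(u)$ for all $(u,m)\in M_1^A$, so $f$ is $Q$-invariant. Conversely, the injective homomorphism $M_1^A/(1\times Q)\to U(A)$ is a purely inseparable isogeny onto a closed subgroup. So if $f$ is $Q$-invariant, some $f^{p^e}$ is the pullback of a polynomial on $U(A)$. Then $f$ is standard by (S4).

Now suppose that all of $\Omega[M]$ is $X$-finite, and that $q\in Q_i\setminus Q_{i+1}$. The group $M_i^A/M_{i+1}^A$ is commutative and killed by $p$. So there is an algebraic homomorphism $\chi\colon M_i^A\to\mathbb G_a$, trivial on $M_{i+1}^A$, with $\chi(1,q)\neq0$.

On $\Delta_i$ we have $\chi(\iota x,\rho x)=\varphi(x_i)$ with $\varphi$ additive. The function $\chi$ extends to a regular function on $U(A)\times M$, and $t\Delta_i\subset\Delta_i$. Hence $\varphi$ is $X$-finite.

By (S3), $\varphi=\ell\circ\iota'$ for some $A'$ dominating $A$. By density, the pullback of $\chi$ to $M_i^{A'}$ is $(u,m)\mapsto\ell(u_i)$. But $(1,q)\in M_i^{A'}$, so $\chi(1,q)=0$, a contradiction. Thus $Q_1=\dots=Q_{d+1}=1$. ∎

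**Lemma 3.2.**

(a) *Let $Z\subset M$ be a closed normal subgroup and $\mu\colon Z\to\mathbb G_a$ an algebraic homomorphism. Then some $g\in\Omega[M]$ satisfies $g(mz)=g(m)+\mu(z)$ for all $m\in M$ and $z\in Z$.*

(b) *Let $\lambda\colon Q\to\mathbb G_a$ be a homomorphism invariant under conjugation by $M$. If some $X$-finite $f\in\Omega[M]$ satisfies $f(mq)=f(m)+\lambda(q)$ for all $m\in M$ and $q\in Q$, then $\lambda=0$.*

*Proof.* (a) Push out the $Z$-torsor $M\to M/Z$ along $\mu$. The resulting $\mathbb G_a$-torsor is trivial, because $M/Z$ is affine. A trivialization gives $g$.

(b) Every two-sided translate of $f$ satisfies the same equation as $f$. It therefore differs from $f$ by a $Q$-invariant function, and so is $X$-finite.

Let $\pi$ be the representation of $M$ on the span of the right translates of $f$. Its matrix coefficients are linear combinations of two-sided translates of $f$. They generate $\Omega[\pi(M)]$, since $\pi(M)$ is unipotent. By Lemma 3.1 applied to $\pi\circ\rho$, all of them are standard. In particular $f$ is standard, hence $Q$-invariant. ∎

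## 4. Group identities

The recurrences needed to apply Lemma 3.2(b) come from identities in $\Delta$. Write $[x,y]=xyx^{-1}y^{-1}$. For a group word $w$ in letters $z_{ij}$ with $i,j\ge0$, let $n_{ij}$ be the exponent sum of $z_{ij}$, and put
$$P_w(X,Y)=\sum n_{ij}X^iY^j\in\mathbb F_p[X,Y].$$

**Lemma 4.1.**

(a) *There is a word $w$ that is trivial under the substitution $z_{ij}=[t^ia,t^jb]$ for all $a,b\in\Delta$, and such that $P_w(X,c)\neq0$ in $\Omega[X]$ for every $c\in\Omega$.*

(b) *For each $\theta\in\Theta$ there is a word $w$ that is trivial under the substitution $z_{ij}=\theta^j(t^ia)\theta^{-j}$ for all $a\in\Delta$, and such that $P_w(X,c)\ne0$ for every $c\neq1$. If $\theta$ centralizes no nontrivial element of $U(\bar K)$, we may also require $P_w(X,1)\ne0$.*

*Proof.* We work in the group of polynomial maps into $U$, under pointwise multiplication.

* In (a), let $\Phi(a,b)=[a,b]$. Let $X$ and $Y$ be the substitutions $a\mapsto ta$ and $b\mapsto tb$.
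* In (b), let $\Phi(a)=a$. Let $X$ be the substitution $a\mapsto ta$, and let $Y$ be conjugation of values by $\theta$.

In both cases $X$ and $Y$ are commuting *group endomorphisms*. Let $L$ be the group generated by all $X^iY^j\Phi$.

Over $\bar K$, conjugate $G$ so that $T$ is diagonal and $U$ is upper unitriangular. Elements of $L$ become matrices with polynomial entries. Their degrees are uniformly bounded, because a product of $N$ strictly upper triangular matrices vanishes. Every monomial in an off-diagonal entry has degree $\alpha\geq1$ in $a$. In case (a) it also has degree $\beta\ge1$ in $b$.

Let $L_s$ consist of the elements of $L$ whose first $s-1$ superdiagonals vanish. The $s$-th superdiagonal embeds $L_s/L_{s+1}$ in a finite-dimensional $\bar K$-vector space on which $X$ and $Y$ act diagonally. The pairs of eigenvalues are $(t^\alpha,t^\beta)$ in (a). They are $(t^\alpha,\chi)$ in (b), where $\chi$ is a ratio of eigenvalues of $\theta$.

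Suppose $P_0\in\mathbb F_p[X,Y]$ vanishes at all of these finitely many pairs, and lift it to $\tilde P_0\in\mathbb Z[X,Y]$. Then $\tilde P_0$ kills every $L_s/L_{s+1}$, so $\tilde P_0^N$ kills $L/[L,L]$. An element of $[L,L]$ is a word in the generators with all exponent sums zero. Applying $\tilde P_0^N$ to $\Phi$ therefore gives an identity $w$ with $P_w=P_0^N$. It remains to choose $P_0$.

In (a), take the product of the polynomials $X^\beta-Y^\alpha$.

In (b), the relations over $\mathbb F_p$ satisfied by $(t^\alpha,\chi)$ form a prime ideal of height one, generated by an irreducible polynomial $R$. Take the product of these polynomials. Suppose $R(X,c)=0$ identically. Then $c$ is algebraic over $\mathbb F_p$, and its minimal polynomial in $Y$ divides $R$. Thus $R\in\mathbb F_p[Y]$, and $\chi$ is a root of unity. By the choice of $\Theta$ we get $\chi=1$, and hence $c=1$.

Finally, suppose $\theta$ has no nontrivial fixed point in $U(\bar K)$. Let $U^{(s)}\subset U(\bar K)$ be the subgroup where the first $s-1$ superdiagonals vanish. The map $u\mapsto u^{-1}\theta u\theta^{-1}$ is an injective endomorphism of the variety $U^{(s)}$, so it is surjective by the Ax–Grothendieck theorem. An entry on the $s$-th superdiagonal with $\chi=1$ is a $\theta$-invariant homomorphism on $U^{(s)}$, so it vanishes. The pairs with $\chi=1$ can therefore be omitted. ∎

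**Lemma 4.2.** *Let $V$ be a torsion-free $\Omega[X]$-module and $W$ any $\Omega[Y]$-module. If $P(X,c)\neq0$ for all $c\in\Omega$, then $P(X,Y)$ acts injectively on $V\otimes_\Omega W$.*

*Proof.* We may assume that both modules are finitely generated. Then $V$ is free, and $W$ has a finite filtration with quotients of the form $\Omega[Y]$ or $\Omega[Y]/(Y-c)$. So $V\otimes W$ has a filtration with quotients $\Omega[X,Y]$ or $\Omega[X,Y]/(Y-c)$. The polynomial $P$ acts injectively on each. ∎

## 5. Representations are standard modulo the center

**Theorem 5.1.** *Let $k$ be any field of characteristic $p$. Let $\rho\colon\Delta\rtimes\Theta\to\mathrm{GL}_n(k)$ be a representation such that the Zariski closure $D$ of $\rho(\Theta)$ is a torus. Let $M$ be the Zariski closure of $\rho(\Delta)$, and let $Q$ be as in Lemma 3.1.*

(a) *$Q$ is centralized by $M$ and by $D$. If $Z_G(T)=T$, then $Q=1$.*

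(b) *The quotient map $M\to\bar M=M/Q$ is a smooth homomorphism defined over $k$. There are a finite-dimensional commutative $k$-algebra $A$ and a ring homomorphism $\iota\colon\mathcal O\to A$ such that the coordinates of the map $\Delta\to\bar M(k)$ are $k$-polynomial functions of $\iota(x)\in A^d$.*

The hypothesis on $D$ always holds after replacing $\Theta$ by a finite-index subgroup, because the $p^e$-th power of every element of $\mathrm{GL}_n(\Omega)$ is semisimple when $p^e\geq n$.

*Proof.* **Step 1: $Q$ is central in $M$.** We prove this for every homomorphism $\Delta\to M$ with dense image, by induction on the nilpotency class of $M$. The abelian case is trivial.

Let $Z_1\subset Z_2$ be the first two terms of the upper central series of $M$. By induction applied to $M/Z_1$, every $Z_2$-invariant regular function on $M$ is standard. Hence $Q\subset Z_2$, and the closure $Z$ of $[Q,M]$ is central.

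Suppose $Z\ne1$. Choose a nonzero homomorphism $\mu\colon Z\to\mathbb G_a$, and choose $g$ as in Lemma 3.2(a). With $w$ from Lemma 4.1(a), consider the regular function
$$F=g\bigl(w([m_{ij},m'_{ij}])\bigr)-\sum_{i,j} n_{ij}\,g([m_{ij},m'_{ij}])$$
of finitely many independent variables $m_{ij},m'_{ij}\in M$.

Multiplying $m_{ij}$ or $m'_{ij}$ by an element of $Q$ multiplies $[m_{ij},m'_{ij}]$ by some $z\in Z$. This adds $n_{ij}\mu(z)$ both to the first term and to the sum. So $F$ is $Q$-invariant in each variable. It is therefore a sum of products of standard functions of the individual variables.

Let $\mathcal F$ be the $\Omega[X]$-module of all functions $\Delta\to\Omega$. Its torsion submodule $\mathcal T$ consists of the $X$-finite functions. Since $g([m,m'])$ is regular on $M\times M$, the function
$$\omega(a,b)=g([\rho a,\rho b])$$
lies in $\mathcal F\otimes\mathcal F$. Let $Y$ act by $b\mapsto tb$. Substituting $m_{ij}=\rho(t^ia)$ and $m'_{ij}=\rho(t^jb)$ in $F$ gives
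$$g(1)-P_w(X,Y)\,\omega\in\mathcal T\otimes\mathcal F.$$
Apply Lemma 4.2 with $V=\mathcal F/\mathcal T$ and $W=\mathcal F$. It gives $\omega\in\mathcal T\otimes\mathcal F$.

Thus, for each $b\in\Delta$, the function $f(m)=g([m,\rho b])$ is $X$-finite. It satisfies
$$f(mq)=f(m)+\lambda(q),\qquad \lambda(q)=\mu([q,\rho b]).$$
Because $Q\subset Z_2$, the map $\lambda$ is a conjugation-invariant homomorphism. By Lemma 3.2(b) it is zero. Since $\rho(\Delta)$ is dense, $\mu$ vanishes on $[Q,M]$ and hence on $Z$. This is a contradiction.

**Step 2: the torus.** By (S1), $\rho(\Theta)$ preserves the standard functions. So it normalizes $Q$, and then so does $D$. The rational $D$-module $\operatorname{Hom}(Q,\mathbb G_a)\subset\Omega[Q]$ is spanned by weight vectors. Let $\lambda\ne0$ be one, say
$$\lambda(sqs^{-1})=\nu(s)\lambda(q)\qquad(s\in D).$$
Choose $f\in\Omega[M]$ with $f(mq)=f(m)+\lambda(q)$. Replacing $f$ by its component of weight $\nu$, we may assume that $f(sms^{-1})=\nu(s)f(m)$.

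Let $\theta\in\Theta$, and take $w$ from Lemma 4.1(b). Since $Q$ is central in $M$, the function
$$f(w(m_{ij}))-\sum n_{ij}f(m_{ij})$$
is $Q$-invariant in each variable. Substituting $m_{ij}=\rho(\theta^j(t^ia)\theta^{-j})$ shows that
$$P_w\bigl(X,\nu(\rho\theta)\bigr)(f\circ\rho)$$
is standard. But $f$ is not $X$-finite, by Lemma 3.2(b). Therefore
$$P_w\bigl(X,\nu(\rho\theta)\bigr)=0.\tag{2}$$
Lemma 4.1(b) now gives $\nu(\rho\theta)=1$ for every $\theta$, so $\nu=1$.

Additive characters separate the points of $Q/Q^p$. So $D$ acts trivially on this group, and hence on every $Q^{p^j}/Q^{p^{j+1}}$. It follows that a fixed $p$-power of every element of $D$ acts trivially on $Q$. As $D$ is divisible, $D$ centralizes $Q$.

Suppose $Z_G(T)=T$. Since $\Theta$ is dense in $T$, some $\theta\in\Theta$ has the same centralizer in $\mathrm{GL}_N$ as $T$. It fixes no nontrivial element of $U(\bar K)$, so we can choose $w$ for which (2) is impossible. Thus $\operatorname{Hom}(Q,\mathbb G_a)=0$, and $Q=1$.

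**Step 3: rationality.** The group $M$ is defined over $k$, being the closure of a group of $k$-points. Write a standard $f\in\Omega[M]$ as $\sum e_jf_j$, with $f_j\in k[M]$ and the $e_j\in\Omega$ linearly independent over $k$. By (S5), each $f_j$ is standard.

So the Hopf subalgebra $\Omega[M]^Q$ is defined over $k$, and hence so is $M\to\bar M$. This map is smooth because its kernel over $\Omega$ is the reduced group $Q$. Finally, apply (S5) to a finite set of generators of $k[\bar M]$. ∎

## 6. Proof of Theorem A

By §2, we may assume that $\rho$ is defined on $\Delta\rtimes\Theta$.

If $\operatorname{char}k\neq p$, then $\rho(\Delta)$ has finite exponent invertible in $k$, so it is finite by Burnside's theorem. The map $u\theta\mapsto\rho(\theta)$ on $U(\mathbb O)\rtimes\Theta$ then gives a virtual extension with $C=1$.

Assume now that $\operatorname{char}k=p$. Shrink $\Theta$ so that Theorem 5.1 applies, and keep its notation.

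### Step 1: extending the ring homomorphism

*There is a finite set $\Sigma$ of places outside $S$ such that $\iota$ extends to a continuous ring homomorphism*
$$\iota\colon R=K_S\times\prod_{v\in\Sigma}\mathcal O_v\longrightarrow A.$$

We may assume that $A$ is local, with maximal ideal $\mathfrak m$. If $\mathcal O\to A/\mathfrak m$ has a nonzero kernel $\mathfrak p$, then $\iota$ factors through some $\mathcal O/\mathfrak p^e$, and the claim follows.

Otherwise $\iota$ extends to $K$. The absolute value of the local field $A/\mathfrak m$ is nontrivial on $K$, since $K$ cannot embed in a finite residue field. It thus defines a place $v$ of $K$.

Choose a power $q$ of $p$ with $\mathfrak m^q=0$. The $q$-th power map of $A$ factors through a continuous ring homomorphism $A/\mathfrak m\to A$. So the restriction of $\iota$ to the subfield $K^q$ of $q$-th powers extends continuously to $K_v^q$. Since $K_v=K\otimes_{K^q}K_v^q$, the map $\iota$ extends continuously to $K_v$. This proves the claim.

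The conclusion of Theorem 5.1 does not involve $t$. So we may now choose $t\in\mathcal O$ with poles at all places of $S$ and no zero in $\Sigma$. Then $t$ is a unit of $R$, and $\{t^{-j}:j\geq0\}$ is relatively compact in $R$. By strong approximation, $\mathcal O[1/t]$ is dense in $R$.

We obtain the following identity principle.

**(IP)** *A polynomial function on $A^r$ that vanishes on $\iota(\mathcal O^r)$ vanishes on $\iota(R^r)$.*

Indeed, let $Z$ be the Zariski closure of $\iota(\mathcal O^r)$. The invertible linear map $\iota(t)$ sends $Z$ into itself, and hence onto itself by the descending chain condition. So $Z$ contains $\iota(\mathcal O[1/t]^r)$. By continuity it contains $\iota(R^r)$.

### Step 2: a central extension

The polynomials of Theorem 5.1(b) now define a continuous map on $U(R)$. By (IP), it takes values in $\bar M(k)$, is multiplicative, and is $\Theta$-equivariant. Call this homomorphism $\bar\sigma$, and put
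$$E=\{(x,m)\in U(R)\times M(k):\bar\sigma(x)=mQ\}.$$
This is a totally disconnected locally compact group on which $\Theta$ acts. It contains the graph $\hat\Delta$ of $\rho|_\Delta$ as a discrete subgroup. The projection $E\to U(R)$ is open, because the smooth map $M\to\bar M$ is open on $k$-points.

Let $\theta_1,\dots,\theta_s$ generate $\Theta$. By Theorem 5.1(a), the word
$$[e,e']\,[\theta_1,e_1]\cdots[\theta_s,e_s],$$
evaluated in $M$, factors through a $k$-morphism $\bar M^{s+2}\to M$. Compose this morphism with $\bar\sigma$, and pair it with the same word evaluated in $U(R)$. With $r=d(s+2)$, this gives a continuous map
$$\kappa\colon R^r=U(R)^{s+2}\to E$$
with the following properties.

* We have $\kappa(0)=1$ and $\kappa(\mathcal O^r)\subset\hat\Delta$.
* The first component of $\kappa(x)$ is polynomial in $x$ over $\mathcal O$. The second is polynomial in $\iota(x)$ over $k$.
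* The image of $\kappa$ contains $[e,e']$ and $[\theta_j,e]$ for all $e,e'\in E$ and all $j$.

Let $E'$ be the subgroup generated by $\kappa(R^r)$. Then $E/E'$ is abelian, and $\Theta$ acts trivially on it.

### Step 3: a digit expansion

*There is a compact set $B\subset E$ such that $E'\subset B\hat\Delta$.*

Let $L$ be the group of maps $R\to E$ generated, under pointwise multiplication, by the maps $z\mapsto\kappa(za)$ with $a\in\mathcal O^r$. It has the endomorphism $(Xh)(z)=h(tz)$. We first show that $XL$ has finite index in $L$.

Every $h\in L$ maps $\mathcal O$ into the graph $\hat\Delta$. So if the first component of $h$ is trivial, then $h$ is trivial on $\mathcal O$, and hence on $R$ by (IP). Thus $L$ embeds in $U(\mathcal O[z])$. The coordinates of its elements lie in $z\mathcal O[z]$. Their degrees are uniformly bounded, by induction on the coordinate using (1).

Let $L_i$ be the normal subgroup of $L$ where the first $i-1$ coordinates vanish. For some $b$, each $L_i/L_{i+1}$ is an $\mathbb F_p[X]$-submodule of
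$$\mathcal Oz\oplus\mathcal Oz^2\oplus\dots\oplus\mathcal Oz^b .$$
This module is finitely generated, because $X$ acts on $\mathcal Oz^j$ as multiplication by $t^j$. So $L_i/L_{i+1}$ is finitely generated, and $X$ has finite cokernel on it.

There are therefore finite sets $\mathcal D_i$ with $L_i=\mathcal D_i\,L_{i+1}\,X(L_i)$. Putting $\mathcal D=\mathcal D_1\cdots\mathcal D_d$, we get $L=\mathcal D\cdot XL$.

The set $\{\delta(t^{-j}):\delta\in\mathcal D,\ j\geq1\}$ is relatively compact. In a unipotent matrix group over a nonarchimedean local field, a bounded set generates a bounded subgroup. So this set lies in a compact subgroup $B$ of $E$.

Given $h\in L$ and $j\ge1$, iterate $L=\mathcal D\cdot XL$ to write
$$h=\delta_0\,(X\delta_1)\cdots(X^{j-1}\delta_{j-1})\,X^jh',\qquad \delta_i\in\mathcal D,\quad h'\in L.$$
Evaluating at $t^{-j}$ gives
$$h(t^{-j})=\delta_0(t^{-j})\,\delta_1(t^{1-j})\cdots\delta_{j-1}(t^{-1})\,h'(1)\in B\hat\Delta .$$
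Every element of the group generated by $\kappa(\mathcal O[1/t]^r)$ has the form $h(t^{-j})$. That group is dense in $E'$, and $B\hat\Delta$ is closed. This proves the claim.

### Step 4: the extension

Choose a compact open subgroup $B_0\subset E$, and put
$$E_1=B_0\,E'\,\hat\Delta .$$
By the last sentence of Step 2, $E_1$ is an open $\Theta$-invariant subgroup of $E$. By Step 3, $E_1\subset B_0B\hat\Delta$.

The kernel of $E_1\to U(R)$ is $1\times C$ for a closed subgroup $C\subset Q(k)$. Since $\Delta$ is discrete in $U(R)$, this kernel lies in finitely many translates of the compact set $B_0B$. Hence $C$ is compact. By Theorem 5.1(a), it is central in the Zariski closure $MD$ of $\rho(\Delta\Theta)$, and it is trivial if $Z_G(T)=T$.

The image $U_1$ of $E_1$ in $U(R)$ is open and contains the cocompact subgroup $\Delta$, so it has finite index. The group $E_1/(1\times C)$ is the graph of a $\Theta$-equivariant homomorphism $\sigma\colon U_1\to M(k)/C$ extending $\rho|_\Delta$. It is continuous because $E_1\to U_1$ is open.

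Extend $\sigma$ to $U_1\rtimes\Theta$ by $\sigma(u\theta)=\sigma(u)\rho(\theta)$, and pull back along $U(\mathbb O)\to U(R)$. Finally, restrict to the open finite-index subgroup that maps into $H(k)C/C\cong H(k)/(C\cap H(k))$. This proves Theorem A. ∎

## 7. Proof of Theorem B

### The central subgroup cannot be finite

Let $K=\mathbb F_p(t)$, $S=\{\infty\}$, $\mathcal O=\mathbb F_p[t]$ and $k=K_\infty$. Consider the additive polynomial
$$\pi(c_0,\dots,c_{p-1})=c_1+\sum_{i=0}^{p-1}t^ic_i^p .$$

*The map $\pi\colon\mathcal O^{\oplus p}\to\mathcal O$ is bijective.* If $\max\deg c_i=e\geq1$, then the sum has degree at least $pe>e$, so $\pi(c)\ne0$. Injectivity on constant vectors is immediate. Moreover, $\pi$ maps vectors of degree at most $e$ to polynomials of degree at most $pe+p-1$. Both spaces have dimension $p(e+1)$, so $\pi$ is onto.

On the other hand, the kernel of $\pi$ on $k^{\oplus p}$ is not discrete, by the implicit function theorem.

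For $a,b\in\mathbb G_a^p$, let $a*b$ be the coordinatewise product. Let $U'$ be the group of triples $(a,b,c)\in(\mathbb G_a^p)^3$ with
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a*b').$$
Define $U$ in the same way, but with $c\in\mathbb G_a$ and with $\pi(a*b')$ in place of $a*b'$. The map $(a,b,c)\mapsto(a,b,\pi c)$ induces an isomorphism $U'(\mathcal O)\to U(\mathcal O)$. Let $\rho\colon U(\mathcal O)\to U'(k)$ be its inverse.

Suppose $\sigma\colon\mathcal G_1\to U'(k)/C$ is a virtual extension of $\rho$ to $U(\mathbb O)$, with $C$ finite and central. Let $\bar x$ denote the $(a,b)$-part of $x$ at the place $\infty$. Write the $(a,b)$-part of $\sigma(x)$ as $\bar x+\varepsilon(x)$. Then $\varepsilon$ vanishes on a finite-index subgroup $\Lambda_1$ of $U(\mathcal O)$.

For $c\in\mathbb O^{\oplus p}$ with $(0,0,\pi c)\in\mathcal G_1$, put
$$\eta(c)=\sigma(0,0,\pi c)\cdot(0,0,-c_\infty).$$
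This continuous homomorphism kills a cocompact lattice, so it has compact image. Let $\beta=a*b'-a'*b$ be the commutator form of $U'$. Applying $\sigma$ to $[x,y]$ gives
$$\eta(\beta(x,y))=\beta\bigl(\bar x+\varepsilon(x),\,\bar y+\varepsilon(y)\bigr)-\beta(\bar x,\bar y)\pmod C.$$
So the $k$-linear map $\beta(\varepsilon(x),\cdot)$ is bounded on the lattice $\bar\Lambda_1$, and hence is zero. Therefore $\varepsilon=0$.

It follows that $\eta$ kills $\beta(x,y)$ for all $x,y\in\mathcal G_1$. These elements include a neighborhood of $0$ in the factor $k^{\oplus p}$. Every $c\in\ker\pi$ in that neighborhood thus lies in $C$. So $C$ is infinite, a contradiction. This proves part 1.

In particular, $\rho$ does not virtually extend to $U(k)$ with $C=1$. Hence the automorphism $(x',x)\mapsto(\rho x,\rho^{-1}x')$ of $U'(\mathcal O)\times U(\mathcal O)$ does not virtually extend to $U'(k)\times U(k)$. This proves the last assertion of Theorem B.

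### The ambient group

Let $K=\mathbb F_p(t)$, $S=\{0,\infty\}$ and $G=\mathbb G_a\rtimes\mathbb G_m$. In both examples below, $H$ is the affine group of the line. Its center is trivial, so $C=1$. Its elements of order $p$ are translations.

For part 2, take $k=K_0$ and
$$\rho(a,u)=(da/dt,\,u)\qquad\text{on }\ \mathcal O\rtimes t^{p\mathbb Z}.$$
It suffices to rule out a virtual extension $\sigma$ to the larger group $G_S^{(1)}\times\prod_{v\notin S}G(\mathcal O_v)$. Let $U_1$ be the intersection of the domain of $\sigma$ with $\mathbb G_a(\mathbb O)$.

The continuous additive map $a\mapsto\sigma(a)-da_0/dt$ on $U_1$ kills a cocompact lattice, so its image is compact. That image is invariant under multiplication by $t^{\pm j}$ for some $j>0$, so it is zero. Hence the kernel of $\sigma$ on $U_1\cap K_0$ consists exactly of the $p$-th powers in that open subgroup. But the kernel must be stable under all units of $K_0$ near $1$. This fails for $1+t^i$ with $i$ large and prime to $p$.

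For part 3, let $\rho$ be the inclusion $\Gamma\to G(K_w)$ for a place $w\notin S$. Suppose $\sigma$ is a virtual extension to $\Gamma\cdot\mathbb G_a(K_S)$. Positive powers of $t$ contract $K_0$, and negative powers contract $K_\infty$. All of them act isometrically on $K_w$. So $\sigma$ kills finite-index subgroups of $K_0$ and of $K_\infty$, and hence a finite-index subgroup of $\mathcal O$. This contradicts the injectivity of $\rho$. ∎

## 8. Proof of Theorem C

We pass to finite-index subgroups freely. In particular, we assume $\Lambda=\Delta\rtimes\Theta$, where $\Delta=\Lambda\cap U$ and $\Theta=\Lambda\cap T$ is torsion-free. We use three known facts.

**(F1)** $[\Lambda,\Lambda]$ has finite index in $\Lambda\cap[G,G]$ [W, proof of Proposition 3.1(6)].

**(F2)** (Malcev; see [MS, §2].) Let $V$ be a unipotent $\mathbb Q$-group, and let $\operatorname{char}k=0$. A unipotent $k$-representation of a Zariski-dense subgroup of $V(\mathbb Q)$ extends to an algebraic representation of $V_k$.

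**(F3)** (Pontryagin duality.) A continuous homomorphism from a closed subgroup of a locally compact abelian group to a connected abelian Lie group extends continuously to the whole group.

By (F1), the map from $\Lambda/[\Lambda,\Lambda]$ to $(G/[G,G])(K)$ has finite kernel, of exponent $e$ say. Its image is torsion-free. So the finite-index subgroup of $e$-th powers maps injectively. Thus any homomorphism from $\Lambda$ to an abelian group virtually factors through the image of $\Lambda$ in $G/[G,G]$. The same holds for any $\Theta$-invariant homomorphism from $\Delta$ to an abelian group.

**The algebraic part.** Assume first that $\operatorname{char}k=0$. Put $G_1=G/Z_T(U)$. Let $L$ be the Zariski closure of the image of $\Lambda$ in $\operatorname{Res}_{K/\mathbb Q}G_1$. Let $J\subset L_k\times \mathrm{GL}_n$ be the closure of the image of the graph of $\rho$. We may assume that both are connected. The unipotent radical of $L$ is $U'=\operatorname{Res}_{K/\mathbb Q}U$.

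By (F2) applied to $[\Lambda,\Lambda]$, the group $[J,J]$ is the graph of a homomorphism on $[L,L]$. Hence $Z=\ker(J\to L)$ meets $[J,J]$ trivially, and so is central. We view $Z$ as a central subgroup of $H$.

The group $J/[J,J]$ is the product of a torus and a vector group. In it, choose a connected $k$-subgroup that is complementary up to isogeny to the image of $Z^\circ$. Its preimage $J_1$ is normal in $J$, and $J_1\to L_k$ is an isogeny with finite central kernel $F$.

**Part 1.** The unipotent radical of $J_1$ is the graph of a $\Theta$-equivariant homomorphism $\psi\colon U'_k\to H$. Let $\mathbb Q_\ell$ be the closure of $\mathbb Q$ in $k$, allowing $\ell=\infty$. Through the map $\mathbb O\to K\otimes\mathbb Q_\ell$, we may regard $\psi$ as a continuous homomorphism on $U(\mathbb O)$.

The quotient $\zeta=\rho\psi^{-1}\colon\Delta\to Z(k)$ is a $\Theta$-invariant homomorphism. So it virtually factors through an $S$-arithmetic subgroup $\bar\Delta$ of the vector group $V=U/[G,G]$. It suffices to extend $\zeta$ virtually to $V(\mathbb O)$, since then
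$$u\theta\mapsto\psi(u)\,\zeta(u)\,\rho(\theta)$$
is the required extension.

If $k$ is archimedean, use (F3). Otherwise, we may assume that $\zeta$ takes values in $Z^\circ$, the product of a vector group and a torus.

* The vector component extends by linearity to $V(K\otimes\mathbb Q_\ell)$.
* Since $S$ contains a finite place, $\operatorname{Hom}(\bar\Delta,\mathbb Z)=0$. So the torus component takes values in the maximal compact subgroup, which is profinite. It therefore extends to the profinite completion of $\bar\Delta$, which we may take to be an open subgroup of $\prod_{v\notin S}V(\mathcal O_v)$.

Now suppose $\operatorname{char}k>0$, and arrange that $\rho(\Lambda)\subset H$. Every quotient of finite exponent of a subgroup of $U(K)$ is finite, since $U(K)$ has a finite central series with factors $\mathbb Q$. So the connected unipotent group $[H,H]$ has a finite dense subgroup and is trivial. For the same reason, a finite-index subgroup of $\Delta$ maps into the maximal torus of $H$. The preceding argument applies with $\psi=1$ and with this torus as $Z$.

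**Part 2.** The adjoint representation of $G$ factors through $G_1$, and its kernel in $G_1$ lies in $U$. So an open finite-index subgroup of $G^\sharp$ maps continuously to $L(\mathbb R)^\circ$. The isogeny $J_1\to L_{\mathbb R}$ gives a continuous homomorphism
$$\psi\colon L(\mathbb R)^\circ\to H(\mathbb R)/F(\mathbb R).$$
On a finite-index subgroup of $\Lambda$, the homomorphism $\zeta=\rho\psi^{-1}$ takes values in the identity component of $Z(\mathbb R)/F(\mathbb R)$. It virtually factors through a discrete subgroup of $(G/[G,G])_S$, and it extends to that group by (F3). The product $\psi\zeta$ is the required extension. ∎
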